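\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\nklt}{nklt}
\DeclareMathOperator{\ddiv}{div}

\begin{document}
\title[Special termination along log canonical centres]{Special termination along log canonical centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that special termination along a log canonical centre requires the termination of klt flips only up to the dimension of that centre, and that this hypothesis is necessary. As a consequence, the flips of a projective log canonical pair of any dimension with rational boundary eventually avoid all log canonical centres of dimension at most four. We also treat generalised pairs.
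\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main result of this paper is a form of special termination whose hypothesis does not depend on the dimension of the ambient variety.

\begin{thm}\label{thm:main}
Fix an integer $d\geq0$ and a normal quasi-projective variety $Z$. Suppose that flips over $Z$ terminate for $\Q$-factorial klt pairs of dimension at most $d$ which are projective over $Z$.

Let $(X_1,B_1)$ be a log canonical pair of arbitrary dimension, projective over $Z$, and let
\begin{center}
\begin{tikzcd}[column sep = 2em, row sep = 2.25em]
(X_1,B_1) \arrow[dr, "\theta_1" swap] \arrow[rr, dashed, "\pi_1"] && (X_2,B_2) \arrow[dl, "\theta_1^+"] \arrow[dr, "\theta_2" swap] \arrow[rr, dashed, "\pi_2"] && (X_3,B_3) \arrow[dl, "\theta_2^+"] \arrow[r, dashed] & \cdots \\
& Z_1 && Z_2
\end{tikzcd}
\end{center}
be flips over $Z$. For all $i\gg0$, the locus $\Exc(\theta_i)$ is disjoint from every log canonical centre of $(X_i,B_i)$ of dimension at most $d$.
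\end{thm}

The case $d=\dim X_1-1$ is the special termination theorem of Lazi\'c, Moraga and Tsakanikas \cite[Theorem 1.1]{LMT23}, whose statement goes back to Shokurov. For dlt pairs, the proof in \cite{Fuj07} already runs by induction on the dimension of the centre. The proof for log canonical pairs in \cite{LMT23} passes to a dlt blowup, on which the non-klt locus is a divisor. It therefore needs termination in dimension $\dim X_1-1$, however small the non-klt locus of $(X_1,B_1)$ is. By Theorem \ref{thm:main}, termination up to dimension $\dim\nklt(X_1,B_1)$ is enough.

We deduce Theorem \ref{thm:main} from an unconditional statement: any failure of special termination produces an infinite sequence of klt flips on a birational model of a log canonical centre.

\begin{thm}\label{thm:transfer}
Take a sequence of flips as in Theorem \ref{thm:main}, with no assumption on termination. Let $S_1$ be either a log canonical centre of $(X_1,B_1)$ or $X_1$ itself. Suppose that its strict transform $S_i\subseteq X_i$ is never contained in $\Exc(\theta_i)$, but meets $\Exc(\theta_i)$ for infinitely many $i$. Suppose also that no log canonical centre strictly contained in $S_1$ has these two properties.

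Then some $\Q$-factorial klt pair $(Y,\Theta)$, projective over $Z$ and birational to $S_1$, admits an infinite sequence of flips over $Z$. If $B_1$ is a $\Q$-divisor, then $\Theta$ can be taken to be a $\Q$-divisor.
\end{thm}

Termination is now known for projective fourfolds with rational boundary \cite{OAI26a}, and for projective klt pairs of general type or with big boundary \cite{Has26}. Through Theorem \ref{thm:transfer}, these results have consequences for log canonical pairs of every dimension. Below, $\mathbf B_+$ is the augmented base locus.

\begin{thm}\label{thm:uncond}
Take a sequence of flips starting from a projective log canonical pair $(X_1,B_1)$ of any dimension.
\begin{enumerate}
\item[(i)] If $B_1$ is a $\Q$-divisor, then for $i\gg0$ the locus $\Exc(\theta_i)$ is disjoint from all log canonical centres of $(X_i,B_i)$ of dimension at most $4$.
\item[(ii)] We have $\Exc(\theta_i)\cap\nklt(X_i,B_i)=\emptyset$ for $i\gg0$ if each log canonical centre $S$ of $(X_1,B_1)$ satisfies one of the following conditions:
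\begin{enumerate}
\item[(a)] $\dim S\leq4$ and $B_1$ is a $\Q$-divisor,
\item[(b)] $S\nsubseteq\mathbf B_+(K_{X_1}+B_1)$,
\item[(c)] $-(K_{X_1}+B_1)|_S$ is big,
\item[(d)] a resolution of $S$ is of general type or has maximal Albanese dimension.
\end{enumerate}
\item[(iii)] If, in the situation of (ii), $S=X_1$ also satisfies one of these conditions, then the sequence is finite.
\end{enumerate}
\end{thm}

For example, flips terminate for every projective log canonical pair of general type with rational boundary whose non-klt locus has dimension at most $4$. The case of (iii) in which $X_1$ and all log canonical centres satisfy (b) also follows from \cite{TF26}. For termination on fivefolds, see \cite{Tra26} and the work of J.~Liu mentioned there. We do not use those results, but by Theorem \ref{thm:transfer} they too apply to centres in an ambient variety of any dimension.

The same method strengthens \cite[Theorem 1.2]{LMT23}, which concerns generalised pairs (g-pairs).

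\begin{thm}\label{thm:main_g}
Fix an integer $d\geq0$ and a normal quasi-projective variety $Z$. Suppose that flips over $Z$ terminate for NQC $\Q$-factorial klt g-pairs of dimension at most $d$ which are projective over $Z$.

Then in every sequence of flips over $Z$ of NQC log canonical g-pairs projective over $Z$, all but finitely many flipping loci are disjoint from the log canonical centres of dimension at most $d$.
\end{thm}

In every ambient dimension $n>d$, the hypotheses of Theorems \ref{thm:main} and \ref{thm:main_g} are equivalent to their conclusions, see Proposition \ref{pro:sharp}. In particular, special termination with no hypothesis, for all centres in all dimensions, is equivalent to the termination conjecture for klt pairs. We do not prove that conjecture.

The idea of restricting flips to a centre of higher codimension, and of controlling the result by the ACC for log canonical thresholds, is due to Moraga \cite{Mor18} and to Hacon and Moraga \cite{HM20}. They use it for minimal centres, building on \cite{Bir07,Fil20}. Section \ref{sec:restrict} follows their method, with the sources and springs of \cite[Section 4.5]{Kol13} in order to handle arbitrary centres, and Theorem \ref{thm:main_g} is close in spirit to their arguments. This method naturally produces g-pairs. To obtain ordinary klt pairs, we remove the smaller centres, apply the results of Ambro \cite{Amb05} and of Fujino and Gongyo \cite{FG12} on the complement, and compactify. The final lifting of the sequence is a variant of \cite[Section 3]{LMT23}.

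\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$, and all varieties are quasi-projective. We use the terminology of \cite{KM98} for pairs, and that of \cite[Section 2]{LMT23} for g-pairs and flips. We write $A(E,X,B+M)$ for the log discrepancy, that is, the discrepancy plus one.

The nef part of an NQC g-pair over $Z$ is given, on some birational model, by a divisor $\sum\mu_jM'_j$, where $\mu_j>0$ and the $M'_j$ are Cartier and nef over $Z$. We denote its traces on all models by the same letter. The g-pair is \emph{rational} if $B$ is a $\Q$-divisor and all $\mu_j$ are rational. A \emph{sub-g-pair} is defined in the same way as a g-pair, except that $B$ need not be effective.

If a $\Q$-factorial klt g-pair is projective and birational over a variety $R$, then it has an MMP over $R$ which ends with a minimal model, by \cite{BCHM10} and \cite[Lemma 4.4]{BZ16}.

\subsection{Flips}

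\begin{lem}\label{lem:flip}
Let $X\overset{\theta}{\to}R\overset{\theta^+}{\leftarrow}X^+$ be a flip of a g-pair $(X,B+M)$, and set $\Lambda:=\theta(\Exc(\theta))$. Then $\Exc(\theta)$ and $\Exc(\theta^+)$ are the preimages of $\Lambda$. If $W$ is a normal variety with projective birational morphisms $p\colon W\to X$ and $q\colon W\to X^+$ over $R$, then
\[ F:=p^*(K_X+B+M)-q^*(K_{X^+}+B^++M) \]
is effective, and $\Supp F$ is the preimage of $\Lambda$ in $W$.
\end{lem}

\begin{proof}
Suppose that one of $\theta$ and $\theta^+$ is an isomorphism over an open subset of $R$. The other is small, so over this subset its adjoint divisor is a pullback. This divisor is relatively ample or anti-ample, so the other morphism is an isomorphism there too. The first claim now follows from Zariski's main theorem.

The divisor $F$ is supported over $\Lambda$, hence exceptional over $R$, and $-F$ is nef over $R$. By \cite[Lemma 3.39]{KM98}, $F$ is effective and its support is a union of fibres of $W\to R$. Each fibre over $\Lambda$ contains a curve not contracted by $p$, and $F$ is negative on such a curve.
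\end{proof}

\subsection{Adjunction to a stratum}

Let $(X,B+M)$ be an NQC log canonical g-pair. Let $h\colon W\to X$ be a log resolution on which the divisors $M_j'$ are defined, and write
\[ K_W+B_W+M=h^*(K_X+B+M). \]
A \emph{stratum} is an irreducible component of an intersection of prime divisors which have coefficient one in $B_W$. The images of the strata in $X$ are exactly the log canonical centres. On a stratum $V$, adjunction defines a log smooth sub-g-pair $(V,B_V+M_V)$ with nef part $\sum\mu_jM'_j|_V$. Its log canonical centres are the strata strictly contained in $V$.

\begin{lem}\label{lem:stratum}
There exist an NQC log canonical g-pair $(\widehat V,\widehat B+M_V)$, projective over $X$, and a crepant birational map
\[ (V,B_V+M_V)\dashrightarrow(\widehat V,\widehat B+M_V) \]
over $X$. The coefficients of $\widehat B$ lie in a DCC subset of $[0,1]$ which depends only on the coefficients of $B$ and on the $\mu_j$.
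\end{lem}

\begin{proof}
Let $\Gamma$ be the sum of the strict transform of $B$ and the reduced $h$-exceptional divisor. A $(K_W+\Gamma+M)$-MMP over $X$ with scaling of an ample divisor ends with a dlt blowup of $(X,B+M)$; this is how dlt blowups are constructed, see \cite[Lemma 4.5]{BZ16} and \cite[Proposition 3.9]{HL22}.

A log canonical place of $(X,B+M)$ whose centre on $W$ is $V$ has log discrepancy zero both at the start and at the end of this MMP. By the monotonicity of discrepancies, every step is thus an isomorphism at the generic point of $V$. Let $\widehat V$ be the strict transform of $V$ on the dlt blowup, with the g-pair structure given by dlt adjunction \cite[Proposition 2.8]{HL22}. Crepancy follows by restricting from a common resolution which is an isomorphism at the generic point of $V$. For the coefficients, see \cite[Proposition 4.9]{BZ16} and \cite[Definition 2.15]{LMT23}.
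\end{proof}

\subsection{Thresholds on the base of a fibration}

Let $(V,B_V+M_V)$ be a sub-g-pair with nonnegative log discrepancies, and let $V\to T$ be a projective surjective morphism to a normal variety. For a prime divisor $P$ over $T$, set
\begin{equation}\label{eq:t}
t(P):=\min_E\frac{A(E,V,B_V+M_V)}{e_E}.
\end{equation}
Here $E$ runs over the prime divisors over $V$ such that $\ord_E$ restricts to $e_E\ord_P$ on $\C(T)$ for some integer $e_E>0$. Thus $t(P)$ is the log canonical threshold of the pullback of $P$ over the generic point of $P$, and the minimum is attained on a suitable log resolution. It depends only on the crepant birational class of $(V,B_V+M_V)$.

\begin{lem}\label{lem:cbf}
Let $(V,B_V+M_V)$ be an NQC log canonical g-pair, and let $f\colon V\to T$ be a surjective morphism with connected fibres between normal varieties projective over $Z$. Assume that $K_V+B_V+M_V\sim_\R f^*L$ for an $\R$-Cartier divisor $L$, and that the g-pair is klt over a dense open subset $T^\circ\subseteq T$.
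\begin{enumerate}
\item[(i)] Only finitely many prime divisors $P$ over $T^\circ$ satisfy $t(P)<1$.
\item[(ii)] There is an NQC g-pair $(T,\Delta+N)$ over $Z$ which is klt on $T^\circ$ and satisfies $K_T+\Delta+N\sim_\R L$.
\item[(iii)] If $M_V=0$, there is a klt pair $(T^\circ,\Delta^\circ)$ with $K_{T^\circ}+\Delta^\circ\sim_\R L|_{T^\circ}$.
\end{enumerate}
If the g-pair, the divisor $L$ and the given linear equivalence are rational, then (ii) and (iii) hold with rational data.
\end{lem}

\begin{proof}
\emph{Step 1.} Assume that the data are rational. The canonical bundle formula \cite{Fil20}, \cite[Theorem 2.20]{FS23} gives a rational g-pair $(T,\Delta+N)$ over $Z$ such that $K_T+\Delta+N\sim_\Q L$ and
\[ A(P,T,\Delta+N)=t(P)\quad\text{for every prime divisor $P$ over $T$.} \]
Here $\Delta\geq0$ because $B_V\geq0$. This g-pair is klt on $T^\circ$, which proves (ii). Part (i) follows from \cite[Proposition 2.36]{KM98}, applied on a log resolution to which $N$ descends.

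For (iii) we use Ambro's theorem \cite[Theorem 0.2]{Amb05}, which is statement (iii) in the case where $T^\circ$ is projective. Choose a normal projective compactification $\overline T$ of $T^\circ$. Choose a smooth projective variety $\overline V$ over $\overline T$ which over $T^\circ$ is a log resolution of $(V,B_V)$. Let $\overline B$ be the closure of the positive part of the crepant pullback of $B_V$ over $T^\circ$. We may assume that $(\overline V,\overline B)$ is log smooth, hence klt.

Over $T^\circ$, a minimal model of $(\overline V,\overline B)$ over $V$ is crepant to $(V,B_V)$, so it is a good minimal model over $T^\circ$. By \cite[Theorem 1.1]{HX13}, a klt pair with a good minimal model over a dense open subset of the base has one over the whole base. Let $(V',B')$ be such a model over $\overline T$, and let $V'\to T'$ be the fibration over $\overline T$ defined by $K_{V'}+B'$. Then $T'$ is projective, and $T'\to\overline T$ is an isomorphism over $T^\circ$. We obtain (iii) by applying Ambro's theorem to $V'\to T'$ and restricting to $T^\circ$.

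\medskip

\emph{Step 2.} In general, write $B_V=\sum b_jD_j$ with $b_j>0$ and $D_j$ prime, write $L=\sum l_jC_j$ with $C_j$ Cartier, and write
\[ K_V+B_V+M_V=f^*L+\sum c_j\ddiv(\varphi_j). \]
This is a system of affine equations with rational coefficients in the numbers $b_j$, $\mu_j$, $l_j$, $c_j$. Hence it holds on the smallest rational affine subspace $\mathcal A$ containing the given solution. On $\mathcal A$, the log discrepancies of the divisors on a fixed log resolution are rational affine functions. Those which vanish at the given point therefore vanish on all of $\mathcal A$. So the nearby points of $\mathcal A$ define log canonical g-pairs which are klt over $T^\circ$.

Write the given point as a convex combination, with weights $r_k$, of nearby rational points of $\mathcal A$. Taking the same combination of the structures from Step 1 gives (ii) and (iii). If $t^{(k)}$ are the corresponding threshold functions, then $t\geq\sum r_kt^{(k)}$ by \eqref{eq:t}. So $t(P)<1$ forces $t^{(k)}(P)<1$ for some $k$, which gives (i).
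\end{proof}

\section{Restricting a sequence of flips to a centre}\label{sec:restrict}

In this section and the next, we fix an infinite sequence of flips
\[ (X_i,B_i+M)\overset{\theta_i}{\longrightarrow}Z_i\overset{\theta_i^+}{\longleftarrow}(X_{i+1},B_{i+1}+M) \]
of NQC log canonical g-pairs projective over $Z$. We denote the induced birational maps by $\pi_i$ and set $\Lambda_i:=\theta_i(\Exc(\theta_i))$. No termination statement is assumed.

\begin{dfn}
A \emph{centre} is a sequence $S=(S_i)_{i\geq1}$ such that $S_1$ is $X_1$ or a log canonical centre of $(X_1,B_1+M)$, each $S_i$ is not contained in $\Exc(\theta_i)$, and $S_{i+1}$ is the strict transform of $S_i$. It is \emph{active} if $S_i\cap\Exc(\theta_i)\neq\emptyset$ for infinitely many $i$.
\end{dfn}

By Lemma \ref{lem:flip}, the log canonical centres on $X_{i+1}$ are the strict transforms of those log canonical centres on $X_i$ which are not contained in $\Exc(\theta_i)$. Their number is finite, so for $i\gg0$ every log canonical centre on $X_i$ is a term of a centre. Inclusions between centres do not depend on $i$, as $\pi_i$ is an isomorphism at all of their generic points. In particular, every active centre contains a minimal active centre.

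\begin{ntn}\label{ntn}
Let $S$ be a minimal active centre, and let $\Sigma_i$ be the union of the log canonical centres strictly contained in $S_i$. After discarding finitely many flips, we have
\begin{equation}\label{eq:sigma}
\Sigma_i\cap\Exc(\theta_i)=\emptyset\quad\text{and}\quad\pi_i(\Sigma_i)=\Sigma_{i+1}\quad\text{for all }i.
\end{equation}
Choose $L_1\sim_\R K_{X_1}+B_1+M$ with $S_1\nsubseteq\Supp L_1$, using a $\Q$-linear equivalence in the rational case. Let $L_i\sim_\R K_{X_i}+B_i+M$ be its strict transform. Then $S_i\nsubseteq\Supp L_i$.

Given a finite extension $\K$ of $\C(S_1)$, let $T_i$ be the normalisation of $S_i$ in $\K$. Let $L_{T_i}$ be the pullback of $L_i$ to $T_i$, and let $T_i^\circ\subseteq T_i$ be the preimage of $S_i\setminus\Sigma_i$. On a common resolution of $T_i$ and $T_{i+1}$, let $G_i$ be the pullback of $L_{T_i}$ minus the pullback of $L_{T_{i+1}}$. Then
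\begin{equation}\label{eq:G}
G_i\geq0,\quad\text{and $\Supp G_i$ is the preimage of $\Lambda_i$.}
\end{equation}
Indeed, we may check this on a resolution which maps to the normalised graph of $\pi_i$. There $G_i$ is the pullback of the effective $\R$-Cartier divisor $F$ of Lemma \ref{lem:flip}.
\end{ntn}

\begin{pro}\label{pro:restrict}
In Notation \ref{ntn}, the following hold.
\begin{enumerate}
\item[(i)] For $i\gg0$, the set $S_{i+1}\cap\Exc(\theta_i^+)$ contains no divisor of $S_{i+1}$.
\item[(ii)] For a suitable $\K$ and every $i$, there is an NQC g-pair $(T_i,\Delta+N)$ over $Z$ which is klt on $T_i^\circ$ and satisfies $K_{T_i}+\Delta+N\sim_\R L_{T_i}$.
\item[(iii)] If $M=0$, then for $\K=\C(S_1)$ and every $i$, there is a klt pair $(T_i^\circ,\Delta)$ with $K_{T_i^\circ}+\Delta\sim_\R L_{T_i}|_{T_i^\circ}$.
\end{enumerate}
If $(X_1,B_1+M)$ is rational, then the g-pairs in (ii) and (iii) can be chosen rational.
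\end{pro}

\begin{proof}
If $S_1=X_1$, all claims are clear with $\K=\C(X_1)$. So assume that $S_1$ is a log canonical centre.

\medskip

\emph{Step 1.} Choose a log resolution $W_1\to X_1$ on which the divisors $M'_j$ are defined, and a stratum $V_1$ which is minimal among the strata mapping onto $S_1$. Inductively, choose a log resolution $W_{i+1}\to X_{i+1}$ together with a morphism $W_{i+1}\to W_i$ which is an isomorphism over $Z_i\setminus\Lambda_i$. Let $V_{i+1}$ be the strict transform of $V_i$. Nothing changes over the generic point of $S_i$, so each $V_i$ is a stratum which is minimal among those mapping onto $S_i$.

Let $\K$ be the algebraic closure of $\C(S_1)$ in $\C(V_1)$. Then $V_i\to T_i\to S_i$ is the Stein factorisation. Let $(\widehat V_i,\widehat B_i+M_V)$ be the g-pair obtained from $V_i$ by Lemma \ref{lem:stratum}. The induced morphism $f_i\colon\widehat V_i\to T_i$ has connected fibres, and
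\[ K_{\widehat V_i}+\widehat B_i+M_V\sim_\R f_i^*L_{T_i}. \]
By minimality, every stratum strictly contained in $V_i$ maps into $\Sigma_i$. Hence this g-pair is klt over $T_i^\circ$, and Lemma \ref{lem:cbf}(ii) gives (ii).

If $M=0$, then Lemma \ref{lem:cbf}(iii) gives a klt pair on $T_i^\circ$ whose log canonical divisor is, up to linear equivalence, pulled back from the normalisation of $S_i\setminus\Sigma_i$. By \cite[Lemma 1.1]{FG12}, such a klt structure descends along a finite surjective morphism of normal varieties, with real or rational coefficients. This gives (iii).

\medskip

\emph{Step 2.} We keep the field $\K$ of Step 1. Let $t_i$ be the function \eqref{eq:t} attached to $(V_i,B_{V_i}+M_V)$, or equivalently to $(\widehat V_i,\widehat B_i+M_V)$. We compare $t_i$ and $t_{i+1}$.

Let $F_i$ be the divisor on $W_{i+1}$ given by Lemma \ref{lem:flip}. The crepant pullback of $B_{W_i}$ to $W_{i+1}$ is $B_{W_{i+1}}+F_i$. By adjunction, the crepant pullback of $B_{V_i}$ to $V_{i+1}$ is $B_{V_{i+1}}+F_i|_{V_{i+1}}$. Now $F_i$ is the pullback of $L_i$ minus that of $L_{i+1}$. So for $E$ and $P$ as in \eqref{eq:t} we have
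\[ A(E,V_{i+1},B_{V_{i+1}}+M_V)=A(E,V_i,B_{V_i}+M_V)+e_E\ord_P(G_i). \]
Therefore $t_{i+1}(P)=t_i(P)+\ord_P(G_i)$. By \eqref{eq:G}, we obtain
\begin{equation}\label{eq:mono}
t_i(P)\leq t_{i+1}(P),
\end{equation}
with strict inequality exactly when the centre of $P$ maps into $\Lambda_i$.

\medskip

\emph{Step 3.} Suppose that $P$ is a prime divisor on $T_i$ itself. Over a small neighbourhood of its generic point, $t_i(P)$ is the log canonical threshold of the effective Cartier divisor $f_i^*P$ with respect to $(\widehat V_i,\widehat B_i+M_V)$. As $\widehat B_i\geq0$, we have $t_i(P)\leq1$.

The dimension of $\widehat V_i$ and the numbers $\mu_j$ do not depend on $i$, and the coefficients of $\widehat B_i$ lie in a fixed DCC set. By the ACC for log canonical thresholds \cite[Theorem 1.1]{HMX14}, \cite[Theorem 1.5]{BZ16}, the number $t_i(P)$ lies in an ACC set $\mathcal T\subseteq[0,1]$ which is independent of $i$ and $P$.

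\medskip

\emph{Step 4.} Suppose that (i) fails for an index $i$. Then some prime divisor $P$ on $T_{i+1}$ maps into $\Lambda_i$. By Steps 2 and 3,
\[ t_1(P)\leq t_i(P)<t_{i+1}(P)\leq1. \]
The centre of $P$ on $T_1$ meets $T_1^\circ$. Otherwise, by \eqref{eq:sigma}, its centre on $T_i$ would lie over $\Sigma_i$, whose image in $Z_i$ misses $\Lambda_i$. By Lemma \ref{lem:cbf}(i), the divisor $P$ thus belongs to a finite set which is independent of $i$.

If (i) failed for infinitely many indices, one divisor $P$ would occur for infinitely many indices $i_1<i_2<\cdots$. By \eqref{eq:mono} and the condition for strictness, the numbers $t_{i_k+1}(P)$ would form a strictly increasing sequence in $\mathcal T$. This is impossible.
\end{proof}

\section{Lifting to a sequence of klt flips}

The structure in Proposition \ref{pro:restrict}(iii) exists only on an open set. This is enough, because the flips avoid the complement of that set.

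\begin{lem}\label{lem:lifting}
In Notation \ref{ntn}, let $\K$ be arbitrary, and assume that the conclusion of Proposition \ref{pro:restrict}(i) holds for all $i\geq1$. Let $N$ be a nef part on a projective birational model of $T_1$ which is NQC over $Z$, possibly zero. Assume that $(T_1^\circ,\Delta+N)$ is a klt g-pair and that, for some $\lambda>0$,
\[ K_{T_1^\circ}+\Delta+N\sim_\R\lambda L_{T_1}|_{T_1^\circ}. \]
Then there exist a projective birational morphism $\nu_1\colon Y_1\to T_1$ and a $\Q$-factorial klt g-pair $(Y_1,\Theta_1+N)$ which admits an infinite MMP over $Z$. All but finitely many steps of this MMP are flips. If $\Delta$ and $N$ are rational, then so is $\Theta_1$.
\end{lem}

\begin{proof}
We construct $\Q$-factorial klt g-pairs $(Y_i,\Theta_i+N)$, projective birational morphisms $\nu_i\colon Y_i\to T_i$ and divisors $H_i\sim_\R K_{Y_i}+\Theta_i+N$ such that
\begin{equation}\label{eq:H}
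H_i=\lambda\nu_i^*L_{T_i}\quad\text{over }T_i^\circ.
\end{equation}

\emph{Step 1.} Take a resolution $\widetilde Y\to T_1$ to which $N$ descends. Let $\widetilde\Theta$ be the closure of the positive part of the crepant pullback of $\Delta$ over $T_1^\circ$. We may assume that $(\widetilde Y,\widetilde\Theta)$ is log smooth, so that $(\widetilde Y,\widetilde\Theta+N)$ is klt. Let $(Y_1,\Theta_1+N)$ be its minimal model over $T_1$.

Over $T_1^\circ$, the divisor $K_{Y_1}+\Theta_1+N-\nu_1^*(K_{T_1^\circ}+\Delta+N)$ is effective, exceptional and relatively nef. It is therefore zero. Extending the given linear equivalence to $Y_1$, we obtain $H_1$ satisfying \eqref{eq:H}.

\medskip

\emph{Step 2.} Suppose that $Y_i$ has been constructed. Let $R_i$ be the normalisation of $\theta_i(S_i)$ in $\K$. The morphisms $T_i\to R_i$ and $T_{i+1}\to R_i$ are projective and birational, and $L_{T_{i+1}}$ is ample over $R_i$. Run a $(K_{Y_i}+\Theta_i+N)$-MMP over $R_i$ which ends with a minimal model $(Y_{i+1},\Theta_{i+1}+N)$, and let $H_{i+1}$ be the pushforward of $H_i$:
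\begin{center}
\begin{tikzcd}[column sep = 2em, row sep = 1.8em]
Y_i \arrow[d, "\nu_i" swap] \arrow[rr, dashed] && Y_{i+1} \arrow[d, dashed, "\nu_{i+1}"] \\
T_i \arrow[dr] \arrow[rr, dashed] && T_{i+1} \arrow[dl] \\
& R_i
\end{tikzcd}
\end{center}
We must show that $\nu_{i+1}$ is a morphism and that \eqref{eq:H} holds for $i+1$.

Let $R'$ and $R^\circ$ be the complements in $R_i$ of the preimages of $\Lambda_i$ and of $\theta_i(\Sigma_i)$, respectively. By \eqref{eq:sigma}, these open sets cover $R_i$, and the preimages of $R^\circ$ in $T_i$ and $T_{i+1}$ are $T_i^\circ$ and $T_{i+1}^\circ$. Over $R'$ the map $T_{i+1}\to R_i$ is an isomorphism, so $\nu_{i+1}$ is a morphism there.

Now work over $R^\circ$. Take a common resolution with morphisms $a$, $b$, $q$ to $Y_i$, $Y_{i+1}$, $T_{i+1}$. By \eqref{eq:H} we have
\[ b^*H_{i+1}+E=a^*H_i=\lambda q^*L_{T_{i+1}}+\lambda G_i, \]
where $E$ is effective and $b$-exceptional. The divisor $G_i$ is effective and $q$-exceptional, by \eqref{eq:G} and because no divisor of $T_{i+1}$ maps into $\Lambda_i$. Moreover, $E-\lambda G_i$ is $b$-nef and $\lambda G_i-E$ is $q$-nef. Two applications of the Negativity Lemma give
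\begin{equation}\label{eq:EG}
E=\lambda G_i\quad\text{and}\quad b^*H_{i+1}=\lambda q^*L_{T_{i+1}}.
\end{equation}
Since $L_{T_{i+1}}$ is ample over $R_i$, every curve contracted by $b$ is contracted by $q$. So $\nu_{i+1}$ is a morphism over $R^\circ$ by the Rigidity Lemma, and \eqref{eq:H} holds for $i+1$.

\medskip

\emph{Step 3.} Suppose that $S_i$ meets $\Exc(\theta_i)$. Then $G_i$ is nonzero over $R^\circ$ by \eqref{eq:G}. Hence $E\neq0$ by \eqref{eq:EG}, and the MMP from $Y_i$ to $Y_{i+1}$ has at least one step. As $S$ is active, this happens for infinitely many $i$.

Each $R_i$ is projective over $Z$, so these MMPs together form an infinite MMP over $Z$. Only finitely many of its steps are divisorial, since each such step lowers the Picard number over $Z$.
\end{proof}

\section{Special termination for pairs}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
By assumption, $S$ is a minimal active centre. Discard finitely many flips so that \eqref{eq:sigma} and Proposition \ref{pro:restrict}(i) hold for all $i$. Then apply Lemma \ref{lem:lifting}, with $\K=\C(S_1)$, $N=0$ and $\lambda=1$, to the pair given by Proposition \ref{pro:restrict}(iii).
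\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are only finitely many centres. So if the conclusion fails, there is an active centre of dimension at most $d$, and hence a minimal one. Theorem \ref{thm:transfer} then contradicts the hypothesis.
\end{proof}

For Theorem \ref{thm:uncond} we use the following two results.
\begin{enumerate}
\item[(A)] Every MMP for a projective log canonical fourfold with rational boundary terminates \cite{OAI26a}. The statement for flips in lower dimensions follows by taking a product with a projective space.
\item[(B)] Every MMP for a projective klt pair $(Y,\Theta)$ terminates if $K_Y+\Theta$ or $\Theta$ is big \cite[Theorem 1.1]{Has26}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
We may assume that the sequence is infinite, so that the centre $(X_i)$ is active. For all three parts, it suffices to show that if $S$ is a minimal active centre, then $S_1$ satisfies none of (a)--(d). Let $(Y,\Theta)$ be the pair given by Theorem \ref{thm:transfer}.

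\medskip

\emph{Case (a)} contradicts (A).

\medskip

\emph{Case (d).} If a resolution of $S_1$ is of general type, then $K_Y+\Theta$ is big, which contradicts (B). Otherwise, since $Y$ has rational singularities, it has an Albanese morphism $\alpha$, and $\alpha$ is generically finite onto its image. Negative extremal rays are spanned by rational curves, so the flips of $(Y,\Theta)$ are flips over the Albanese variety. They are thus also flips of the klt pair $(Y,\Theta+\frac12\alpha^*H)$, where $H$ is a general very ample divisor. This pair has big boundary, which again contradicts (B).

\medskip

\emph{Cases (b) and (c).} We first show that, for every $m$, the divisor $(K_{X_m}+B_m)|_{S_m}$ is big in case (b), and that its negative is big in case (c). Let $W$ be the normalised graph of $X_1\dashrightarrow X_m$, with projections $p$ and $q$, and let $S_W\subseteq W$ be the strict transform of $S_1$.

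The divisor $p^*(K_{X_1}+B_1)-q^*(K_{X_m}+B_m)$ is effective and does not contain $S_W$. This proves the claim in case (c).

In case (b), write $K_{X_1}+B_1\sim_\R cH+D$, where $c>0$, $H$ is a general very ample divisor, $D\geq0$ and $S_1\nsubseteq\Supp D$. Let $D_m\sim_\R K_{X_m}+B_m$ be the strict transform of $cH+D$. As $H$ is general, $p^*H$ is its strict transform. Hence $q^*D_m-cp^*H$ is effective and does not contain $S_W$. Since $p^*H$ is big on $S_W$, the claim follows.

Now discard finitely many flips as in the proof of Theorem \ref{thm:transfer}, and take $\K=\C(S_1)$. For one choice of sign we can write
\[ \pm L_{T_1}\sim_\R H'+D', \]
with $H'$ ample and $D'\geq0$. Let $(T_1^\circ,\Delta)$ be given by Proposition \ref{pro:restrict}(iii). For $0<\varepsilon\ll1$ the pair $(T_1^\circ,\Delta+\varepsilon D')$ is klt, and on $T_1^\circ$ we have
\[ K_{T_1^\circ}+\Delta+\varepsilon D'+\varepsilon H'\sim_\R(1\pm\varepsilon)L_{T_1}. \]
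Apply Lemma \ref{lem:lifting} with nef part $\varepsilon H'$ and $\lambda=1\pm\varepsilon$. On $Y_1$, the nef part is the big and semiample divisor $\varepsilon\nu_1^*H'$. Replacing it by a general effective $\R$-linearly equivalent divisor, we get a projective klt pair with big boundary and an infinite MMP. This contradicts (B).
\end{proof}

\section{Special termination for g-pairs}

\begin{proof}[Proof of Theorem \ref{thm:main_g}]
If the conclusion fails, there is a minimal active centre $S$ of dimension at most $d$. Discard finitely many flips so that \eqref{eq:sigma} and Proposition \ref{pro:restrict}(i) hold for all $i$. Apply Lemma \ref{lem:lifting} to the field $\K$ and the g-pair given by Proposition \ref{pro:restrict}(ii). We obtain an infinite sequence of flips over $Z$ of NQC $\Q$-factorial klt g-pairs of dimension $\dim S_1\leq d$, which contradicts the hypothesis.
\end{proof}

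\begin{rem}
If the original g-pair is rational, then so are the g-pairs produced in this proof. Flips terminate for projective $\Q$-factorial rational klt g-pairs of dimension four by \cite{OAI26b}, and hence also in lower dimensions. So Theorem \ref{thm:uncond}(i) holds for projective rational log canonical g-pairs as well.
\end{rem}

It remains to see that our hypotheses cannot be weakened.

\begin{pro}\label{pro:sharp}
Fix $Z$ and integers $n>d$. If the conclusion of Theorem \ref{thm:main} holds for all log canonical pairs of dimension $n$ which are projective over $Z$, then its hypothesis holds. The same is true for Theorem \ref{thm:main_g}.
\end{pro}

\begin{proof}
Suppose that $(Y_i,\Theta_i)$ is an infinite sequence of flips over $Z$ of $\Q$-factorial klt pairs of dimension $e\leq d$. Let $H\subseteq\PP^{n-e}$ be the sum of $n-e$ hyperplanes which meet transversally at a point $x$. The log canonical pairs
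\[ \big(Y_i\times\PP^{n-e},\ \Theta_i\times\PP^{n-e}+Y_i\times H\big) \]
form an infinite sequence of flips over $Z$ in dimension $n$. Every flipping locus meets the log canonical centre $Y_i\times\{x\}$, which has dimension $e$. This contradicts the conclusion of Theorem \ref{thm:main}. For g-pairs, pull back the nef part to the product and argue in the same way.
\end{proof}

\end{document}
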